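\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.6cm]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Ent}{Ent}
\newcommand{\bN}{\mathbb N}
\newcommand{\bR}{\mathbb R}
\newcommand{\bP}{\mathbb P}
\newcommand{\bE}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cI}{\mathcal I}
\newcommand{\cP}{\mathcal P}
\newcommand{\cX}{\mathcal X}
\newcommand{\sP}{\mathsf P}
\newcommand{\sD}{\mathsf D}
\newcommand{\su}{\mathsf u}
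\newcommand{\be}{\mathbf e}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}

\title[Large deviations for conservative exchange systems]{A full large deviation principle for exchange-driven particle systems and Kac's walk}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 60F10; Secondary 82C22, 82C40, 35Q20}

\begin{document}

\begin{abstract}
We prove a large deviation principle, with matching upper and lower bounds on all paths, for the empirical measure and the empirical flux of mean-field particle systems with conservative binary interactions. It covers exchange-driven growth, with exchange of single particles or of arbitrary amounts of mass, and Kac's walk for hard spheres and for a class of cut-off hard potentials. The rates may be irreversible and time dependent. Paths of finite cost need not conserve mass or energy, and for Kac's walk the general lower bound was known only under a moment condition on the flux that excludes such paths. We show that the dynamical cost is the relative entropy of the flux, subject to just two constraints: the momentum is constant, and the energy never exceeds its microscopic value. The proof rests on a quantitative form of the classification of collision invariants.
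\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We determine the large deviations of mean-field systems in which particles interact in pairs and exchange a conserved quantity. The result applies to the stochastic exchange-driven growth model, to its generalization in which arbitrary amounts of mass are exchanged, and to Kac's walk for the homogeneous Boltzmann equation. In the last two models the conserved quantity can pass, at finite cost, between the bulk and a vanishing fraction of very large particles. Such paths have been the obstacle to a matching lower bound. We show that each of them is approximated, together with its cost, by conservative paths.

\subsection{Setting}

A configuration consists of $L$ states $\eta_1,\dots,\eta_L$ in a space $X$. A \emph{collision} is a triple $z=(x,y,\theta)$ in a space $Z$. It replaces the incoming states $x,y$ by outgoing states $x',y'$. We treat two families of models.

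\smallskip\noindent
\emph{Exchange-driven growth} (E). The states are cluster sizes, so $X=\bN_0$. We take $Z=\{(k,l,m):1\le m\le k\}$, let $\mathrm d\theta$ be the counting measure in $m$, and set
\[
(k',l')=(k-m,\,l+m),\qquad h(k)=k,\qquad p(k)=0 .
\]
If only $m=1$ has a positive rate, this is the model of \cite{BK}, whose particle system is studied by Hoeksema, Lam and Schlichting in \cite{HLS}. For general $m$ see \cite{Barik,BBBC1}.

\smallskip\noindent
\emph{Kac's walk} (K), see \cite{Kac}. The states are velocities, so $X=\bR^d$ with $d\ge2$. The parameter is $\theta=\omega\in S^{d-1}$, with the uniform probability measure $\mathrm d\omega$, and
\[
v'=v-((v-w)\cdot\omega)\omega,\qquad w'=w+((v-w)\cdot\omega)\omega,\qquad h(v)=|v|^2,\qquad p(v)=v .
\]

In both families collisions conserve $h$ and $p$, which we call \emph{energy} and \emph{momentum}. The change caused by a collision is the signed measure
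\[
\partial z:=\delta_{x'}+\delta_{y'}-\delta_x-\delta_y ,
\]
and we put $\partial\Gamma:=\int\partial z\;\Gamma(\mathrm dz)$ for a finite measure $\Gamma$ on $Z$. The reverse collision is $z^\dagger=(l+m,k-m,m)$ in (E) and $z^\dagger=(v',w',\omega)$ in (K). It satisfies $\partial z^\dagger=-\partial z$.

Fix $T>0$ and a kernel $B_t(z)\ge0$. Each ordered pair $i\neq j$ undergoes the collision $(\eta_i,\eta_j,\theta)$ at rate $(L-1)^{-1}B_t(\eta_i,\eta_j,\theta)\dd\theta$. We observe the empirical measure, the empirical flux and the microscopic energy,
\[
\pi^L_t:=\frac1L\sum_{i=1}^L\delta_{\eta_i(t)},\qquad
J^L:=\frac1L\sum_{\text{collisions }(t,z)}\delta_{(t,z)},\qquad e^L:=\pi_0^L(h).
\]
The triple $\xi^L=(\pi^L,J^L,e^L)$ takes values in the Polish space
\[
\cX:=D([0,T];\cP(X))\times\mathcal M_+([0,T]\times Z)\times[0,\infty).
\]
Spaces of measures carry the narrow topology, and $D$ carries the Skorokhod topology.

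\subsection{The variational functional}

For a kernel $\lambda$ and a path $\pi$, the \emph{expected flux} is
\[
\kappa^\lambda[\pi](\mathrm dt,\mathrm dz):=\lambda_t(x,y,\theta)\,\pi_t(\mathrm dx)\,\pi_t(\mathrm dy)\dd\theta\dd t,
\qquad \kappa[\pi]:=\kappa^B[\pi].
\]
The mean-field equation is the continuity equation
\begin{equation}\label{CE}\tag{CE}
\pi_t=\pi_0+\int_{[0,t]\times Z}\partial z\;J(\mathrm ds,\mathrm dz),\qquad 0\le t\le T,
\end{equation}
with $J=\kappa[\pi]$. In (K) it is the homogeneous Boltzmann equation.

\begin{definition}[Admissible paths]
The set $\cA\subset\cX$ consists of the triples $(\pi,J,e)$ that satisfy \eqref{CE} and
\begin{equation}\label{constraints}
\pi_t(h)\le e,\qquad \pi_t(p)=\pi_0(p)\qquad\text{for all }t\in[0,T].
\end{equation}
\end{definition}

The difference $e-\pi_t(h)$ is the energy carried by particles that are invisible in the limit. No regularity in time is imposed on it.

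Let $\phi(s\,|\,b)=s\log(s/b)-s+b$. For finite measures put $\Ent(J\,|\,\kappa)=\int\phi(\mathrm dJ/\mathrm d\kappa\,|\,1)\dd\kappa$ if $J\ll\kappa$, and $+\infty$ otherwise. Given the rate function $H$ of the initial data, we define
\begin{equation}\label{rate}
\cI(\pi,J,e):=\begin{cases}H(\pi_0,e)+\Ent\bigl(J\,\big|\,\kappa[\pi]\bigr)&\text{if }(\pi,J,e)\in\cA,\\ +\infty&\text{otherwise.}\end{cases}
\end{equation}

\subsection{Assumptions}

\begin{assumption}[Kernel]\label{as:kernel}
The kernel $B_t(z)$ is measurable in $t$ and continuous in $z$. For some $a\in[0,1)$,
\begin{equation}\label{growth}
\int B_t(x,y,\theta)\dd\theta\le C_B\,(1+h(x))^a(1+h(y))^a .
\end{equation}
Moreover one of the following holds, where $c>0$ and $n_0\ge0$ are constants.
\begin{enumerate}[leftmargin=3em]
\item[\rm(E1)] $B_t(k,l,m)=0$ for $m\ge2$, and $B_t(1,k-1,1),\,B_t(k,0,1)\ge c\,k^{-n_0}$ for $k\ge1$.
\item[\rm(E2)] $B_t(k,l,k),\,B_t(k+l,0,k)\ge c\,(k+l)^{-n_0}$ for $k,l\ge1$.
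\item[\rm(K)] For a bounded function $b$, measurable in $t$ and continuous in $(v,w,\omega)$,
\[
B_t(v,w,\omega)=\exp\bigl(b_t(v,w,\omega)\bigr)\,|v-w|^\gamma\,\Bigl|\frac{v-w}{|v-w|}\cdot\omega\Bigr|^{\alpha},
\]
where either $0<\gamma<2$ and $\alpha\ge0$, or $\gamma=\alpha=0$.
\end{enumerate}
\end{assumption}

Condition (E2) only asks that merging and splitting have polynomially bounded rates. All other exchanges are arbitrary. Hard spheres correspond to $\gamma=\alpha=1$ and constant $b$. Detailed balance is not assumed.

Write $S(\pi)=\int f\log f$, where $f$ is the density of $\pi$ with respect to counting measure in (E) and Lebesgue measure in (K). Put $S(\pi)=+\infty$ if there is no density. If $\pi(h)<\infty$, then $S(\pi)>-\infty$.

\begin{assumption}[Initial data]\label{as:init}
The pairs $(\pi_0^L,e^L)$ satisfy a large deviation principle with speed $L$ and a good rate function of the form
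\[
H(\pi,e)=\begin{cases}S(\pi)+G(\pi,e)&\text{if }\pi(h)\le e\text{ and }(\pi(p),e)\in\mathcal D,\\+\infty&\text{otherwise.}\end{cases}
\]
Here $\mathcal D$ is a set of permitted values, and $G(\cdot,e)$ is real-valued and continuous on $\{\pi:\pi(h)\le e\}$.
\end{assumption}

\begin{remark}\label{rem:examples}
The standard ensembles satisfy Assumption~\ref{as:init}.
\begin{enumerate}[label=(\alph*),leftmargin=2em]
\item In (E), let $\eta(0)$ have a law proportional to $\prod_i\mathsf w(\eta_i)$ on $\{\sum_i\eta_i=N\}$. Assume $N/L\to\rho>0$, $\mathsf w>0$ and $k^{-1}\log\mathsf w(k)\to-\lambda_c\in\bR$. By \cite[Theorem 1.8]{HLS}, up to an additive constant,
\[
H(\pi,\rho)=\sum_k\pi_k\log\frac{\pi_k}{\mathsf w(k)}+\lambda_c\bigl(\rho-\pi(h)\bigr)\qquad\text{for }\pi(h)\le\rho .
\]
The function $G$ is continuous because $\log\mathsf w(k)+\lambda_ck=o(k)$.
\item In (K), let $\eta(0)$ be uniform on $\{\sum_iv_i=0,\ \sum_i|v_i|^2=Le_0\}$ with $e_0>0$. By the microcanonical Sanov theorem of \cite{BBBC2} (see also \cite{Nam}), $\mathcal D=\{(0,e_0)\}$ and $H=S(\pi)-S(M)$. Here $M$ is the centred Maxwellian with energy $e_0$.
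\item In (K), let the velocities be independent with law $M\propto\exp(-\beta|v|^2)$. Then
\[
H(\pi,e)=\Ent(\pi\,|\,M)+\beta\bigl(e-\pi(h)\bigr)\qquad\text{for }\pi(h)\le e .
\]
This follows from (b), Cram\'er's theorem and contraction, because the centred and normalized configuration is uniform and independent of the total momentum and energy.
\end{enumerate}
\end{remark}

\subsection{Main results}

Assumptions~\ref{as:kernel} and~\ref{as:init} are in force from now on.

\begin{theorem}[Large deviation principle]\label{thm:LDP}
The sequence $\xi^L$ satisfies a large deviation principle on $\cX$ with speed $L$ and good rate function $\cI$. That is, for all closed $F\subset\cX$ and open $O\subset\cX$,
\[
\limsup_{L\to\infty}\frac1L\log\bP(\xi^L\in F)\le-\inf_F\cI,\qquad
\liminf_{L\to\infty}\frac1L\log\bP(\xi^L\in O)\ge-\inf_O\cI .
\]
\end{theorem}

The new part is the lower bound. It comes from the following deterministic statement.

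\begin{theorem}[Conservative recovery sequences]\label{thm:recovery}
Let $\xi=(\pi,J,e)$ satisfy $\cI(\xi)<\infty$. There are $\xi^n=(\pi^n,J^n,e)\in\cA$ such that $\pi^n_t(h)=e$ for all $t$, each $J^n$ has finite moments of all orders, and
\[
\xi^n\to\xi,\qquad\cI(\xi^n)\to\cI(\xi).
\]
\end{theorem}

For Kac's walk in equilibrium the result takes an explicit form.

\begin{corollary}[Kac's walk]\label{cor:Kac}
In the setting of Remark~\ref{rem:examples}(c), the pair $(\pi^L,J^L)$ satisfies a large deviation principle with good rate function
\begin{equation}\label{rateKac}
\Ent(\pi_0\,|\,M)+\beta\Bigl(\sup_{t\le T}\pi_t(h)-\pi_0(h)\Bigr)+\Ent\bigl(J\,\big|\,\kappa[\pi]\bigr)
\end{equation}
on solutions of \eqref{CE} with bounded energy and constant momentum. The rate is $+\infty$ elsewhere.
\end{corollary}

In particular, \emph{every} weak solution of the Boltzmann equation with bounded energy and constant momentum has the rate given by the first two terms of \eqref{rateKac}.

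For reversible systems the rate function is an energy-dissipation functional, also on paths that do not conserve energy. Let $\kappa^\dagger[\pi]$ be the image of $\kappa[\pi]$ under $z\mapsto z^\dagger$.

\begin{corollary}[Energy-dissipation form]\label{cor:EDP}
Let $B$ be independent of time. In {\rm(E)}, take the initial law of Remark~\ref{rem:examples}(a) and assume $\mathsf w(k)\mathsf w(l)B(z)=\mathsf w(k')\mathsf w(l')B(z^\dagger)$. In {\rm(K)}, take the initial law (b) or (c) and let $b$ be constant. Then for all $(\pi,J,e)\in\cA$, with $\kappa=\kappa[\pi]$ and $\kappa^\dagger=\kappa^\dagger[\pi]$,
\begin{equation}\label{reversal}
H(\pi_0,e)+\Ent(J\,|\,\kappa)=H(\pi_T,e)+\Ent(J\,|\,\kappa^\dagger),
\end{equation}
and
\begin{equation}\label{EDP}
\cI(\pi,J,e)=\tfrac12H(\pi_0,e)+\tfrac12H(\pi_T,e)+\Ent\bigl(J\,\big|\,\sqrt{\kappa\kappa^\dagger}\bigr)
+\tfrac12\int\bigl(\sqrt{\mathrm d\kappa}-\sqrt{\mathrm d\kappa^\dagger}\bigr)^2 .
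\end{equation}
\end{corollary}

\subsection{Relations to previous works and implications for future works}

\subsubsection*{Variational convergence and large deviations}
For single-particle exchange, \cite{HLS} proves the static large deviation principle and a lower semicontinuity theorem for the energy-dissipation functionals. Its authors expect that this extends to a large deviation principle for paths. Case (E1) of Theorem~\ref{thm:LDP} gives such a principle, with polynomial bounds on the kernel in place of their structural assumptions. In the reversible case, \eqref{EDP} is their functional plus the initial cost.

Case (E1) is the simplest one, since there \eqref{CE} forces conservation of mass \cite[Lemma 3.2]{HLS}. As noted in \cite[Remark 3.3]{HLS}, this can fail when larger amounts are exchanged. A path of finite cost that loses mass is exhibited in \cite{BBBC1}. Flux large deviations for finite reaction networks are proved in \cite{PR,AAPR}. For related results on models with unbounded state space see \cite{BBBO,Sun,ShiSun}.

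\subsubsection*{Kac's walk and paths that do not conserve energy}
L\'eonard \cite{Leonard} proved a large deviation upper bound for Kac's walk. Related functionals appear for spatially inhomogeneous models in \cite{Rezakhanlou,BGSS}. Lu and Wennberg \cite{LW} constructed solutions of the Boltzmann equation with increasing energy. Heydecker \cite{Heydecker} used such solutions to show that the predicted rate function, which lacks the middle term of \eqref{rateKac}, does not satisfy the lower bound.

The closest work is that of Basile, Benedetto, Bertini and Caglioti \cite{BBBC2}. For hard spheres, the rate function \eqref{rate} and the upper bound are due to them. The general lower bounds in \cite{Heydecker,BBBC2} require
\begin{equation}\label{moment}
\int\bigl(|v|^2+|w|^2\bigr)\dd J<\infty ,
\end{equation}
which forces conservation of energy. In \cite{BBBC2} a family of Lu--Wennberg solutions is treated separately. To our knowledge it has remained open whether the two bounds agree without \eqref{moment}. Theorem~\ref{thm:LDP} shows that they do.

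\subsubsection*{The method}
Along a path of finite cost, the collisions that involve a state beyond $R$ have total flux $o(1/\log R)$. The energy they carry need not be small. So if they are discarded, the particles they produce cannot simply be supplied by the initial datum.

We keep all energy not carried by states below $R$ in a reservoir of particles of size of order $R$. The key fact, Proposition~\ref{prop:exchange}, is that any particle can be paid into this reservoir, or drawn from it, by a flux whose total mass is bounded \emph{uniformly in $R$}. These auxiliary collisions run on a background of polynomially small density, which they do not consume. They therefore cost $O(\log R)$ each, and $o(1)$ in total.

Several ingredients are borrowed. The algebra behind Proposition~\ref{prop:exchange} is that of orthogonally additive maps and their stability \cite{Ratz,GS}, together with Hyers' doubling argument \cite{Hyers}. Adding a little of every species is a standard device for reaction networks \cite{PR}. The commutation of Gaussian smoothing with collisions is classical, and is used for the Boltzmann flux in \cite{Erbar}. Section~\ref{sec:bounds} follows the usual change-of-measure scheme and is included for completeness.

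\subsubsection*{What is not covered}
Condition \eqref{growth} excludes kernels of linear growth, for which the invisible mass is expected to interact with the bulk \cite{HLS}. We do not treat deterministic initial data, continuous cluster sizes or spatially inhomogeneous models.

\subsection{Structure of this paper}
Section~\ref{sec:exchange} constructs the reservoir and proves the exchange estimate. Section~\ref{sec:bounds} contains the upper bound and the lower bound for regular paths. Section~\ref{sec:recovery} builds the recovery sequences and concludes the proofs.

We write $\|\cdot\|$ for the total variation norm and $X_R:=\{x\in X:|x|\le R\}$, where $R$ is a large integer. Constants $C$ do not depend on $R$, $L$ or the smoothing parameter $\eps$. Constants $C_\eps$ may depend on $\eps$.

\section{The exchange estimate}\label{sec:exchange}

\begin{definition}[Reservoir]
In (E) set
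\[
\su:=\frac{\delta_R-\delta_0}{R},\qquad \ell_k:=\delta_0+k\,\su .
\]
In (K) let $r:=R/d$, let $\be_1,\dots,\be_d$ be the standard basis, and set
\[
\su:=\frac1{r^2}\Bigl(\frac1{2d}\sum_{i=1}^d(\delta_{r\be_i}+\delta_{-r\be_i})-\delta_0\Bigr),\qquad
\ell_v:=\delta_0+|v|^2\su+\sum_{i=1}^d\frac{v_i}{2r}\,(\delta_{r\be_i}-\delta_{-r\be_i}).
\]
For a finite signed measure $\mu$ on $X$ define $\sD\mu:=\int_{X_R}(\delta_x-\ell_x)\,\mu(\mathrm dx)$.
\end{definition}

The measure $\su$ has mass $0$, momentum $0$ and energy $1$. The measure $\ell_x$ has the same mass, momentum and energy as $\delta_x$. Hence these three moments vanish for every $\sD\mu$.

\begin{lemma}\label{lem:reservoir}
\begin{enumerate}[label=(\roman*),leftmargin=2em]
\item If all four states of a collision $z$ lie in $X_R$, then $\sD\,\partial z=\partial z$.
\item If $\pi\in\cP(X)$ satisfies $\pi(p)=0$ and $\pi(h)\le e$, then
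\[
\sD\pi+\delta_0+e\,\su\ \ge\ \one_{X_R}\pi-\frac{Ce}{R}\,\delta_0 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The measure $\ell_x$ is affine in $(p(x),h(x))$. Thus $\ell_{x'}+\ell_{y'}=\ell_x+\ell_y$, which gives (i). For the same reason $\int\ell_x\,\pi(\mathrm dx)=\delta_0+\pi(h)\su$, so
\[
\sD\pi+\delta_0+e\,\su=\one_{X_R}\pi+\int_{|x|>R}\ell_x\,\pi(\mathrm dx)+(e-\pi(h))\,\su .
\]
Away from the origin $\su$ is non-negative, and so is $\ell_x$ for $|x|>R$. Indeed, in (K) the weight of $\ell_v$ at $\pm r\be_i$ is $(|v|^2\pm Rv_i)/(2dr^2)$. At the origin, $\su(\{0\})\ge-C/R$ and $\ell_x(\{0\})\ge-Ch(x)/R$.
\end{proof}

\begin{definition}[Elementary flux]
A non-negative measure $\Gamma$ on $Z$ is an \emph{elementary flux of size $s$} if it is concentrated on collisions whose four states lie in $X_{2R}$, and in addition:
\begin{itemize}[leftmargin=2em]
\item in (E), it has mass at most $s$ and is concentrated on the collisions whose rates are bounded below in (E1), respectively (E2);
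\item in (K), its $\omega$-marginal has a density bounded by $s$.
\end{itemize}
For families of signed measures on $X$ we write $\mu\approx\mu'$ if $\mu-\mu'=\partial\Gamma$, where $\Gamma$ is an elementary flux of size $C$ that depends measurably on the parameters of the family.
\end{definition}

An elementary flux of size $s$ has mass at most $s$, and sizes add under sums and mixtures. The image $\Gamma^\dagger$ under $z\mapsto z^\dagger$ is elementary of the same size, and $\partial\Gamma^\dagger=-\partial\Gamma$. So the relation $\approx$ is symmetric. It is preserved by linear combinations whose coefficients have a bounded $\ell^1$ norm.

\begin{lemma}[Approximately additive families]\label{lem:additive}
Let $I$ be $\bN_0$ or $[0,\infty)$, let $0<\varrho\in I$, and let $n\ge2$ be a fixed integer. Let $A(s)$, $s\in I$, be signed measures with $A(0)=0$ and $\|A(s)\|\le4$. Suppose that
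\[
A(s+s')\approx A(s)+A(s')\qquad\text{whenever }s+s'\le n\varrho .
\]
Then $A(s)\approx(s/\varrho)A(\varrho)$ for $s\le n\varrho$.
\end{lemma}

\begin{proof}
The family $\hat A(s):=A(s)-(s/\varrho)A(\varrho)$ satisfies the same relation, and $\hat A(\varrho)=0$. Subtracting $\varrho$ at most $n$ times gives $\hat A(s)\approx\hat A(s\bmod\varrho)$. So we may assume $s<\varrho$.

Put $s_0=s$ and $s_{j+1}=2s_j\bmod\varrho$. Then $2\hat A(s_j)\approx\hat A(2s_j)\approx\hat A(s_{j+1})$. This means that $\hat A(s_j)=\frac12\hat A(s_{j+1})+\partial\Gamma_j$, with $\Gamma_j$ elementary of size $C$. Hence
\[
\hat A(s)=2^{-j}\hat A(s_j)+\partial\sum_{i<j}2^{-i}\Gamma_i .
\]
As $j\to\infty$ the first term tends to zero in total variation, and the sum converges to an elementary flux of size $2C$.
\end{proof}

\begin{proposition}[Exchange estimate]\label{prop:exchange}
For every collision $z$, with $m=1$ in case {\rm(E1)}, there is an elementary flux $\Gamma_z$ of size $C$, measurable in $z$, such that
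\[
\sD\,\partial z=\partial\Gamma_z .
\]
The constant $C$ depends on neither $z$ nor $R$.
\end{proposition}

\begin{proof}
\emph{Case (E1).} The measure $\partial z$ is a difference of two measures of the form $\delta_j-\delta_{j-1}$. For $j>R$ we have $\sD(\delta_j-\delta_{j-1})=0$, because $\ell_R=\delta_R$. For $1\le j\le R$ we have $\sD(\delta_j-\delta_{j-1})=\delta_j-\delta_{j-1}-\su$. The collision $(1,j-1,1)$ shows that $\delta_j-\delta_{j-1}\approx\delta_1-\delta_0$. Averaging over $j\le R$ gives $\su\approx\delta_1-\delta_0$. Thus $\sD(\delta_j-\delta_{j-1})\approx0$.

In the remaining cases it suffices to prove
\begin{equation}\label{key}
\delta_x\approx\ell_x\qquad\text{for }x\in X_R .
\end{equation}

\smallskip\noindent
\emph{Case (E2).} The collision $(k,l,k)$ shows that $A(k):=\delta_k-\delta_0$ satisfies $A(k+l)\approx A(k)+A(l)$ for $k+l\le2R$. Lemma~\ref{lem:additive} with $\varrho=R$ and $n=2$ gives \eqref{key}.

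\smallskip\noindent
\emph{Case (K), Step 1: Single collisions.} We claim that $\partial z\approx0$ if the four states of $z$ lie in $X_R$. We may assume $v\ne w$. Let $\hat n=(v-w)/|v-w|$. Let $\Sigma_{v,w}$ be the law of the collision $(v,w,\omega)$ when $\omega$ has density proportional to $|\hat n\cdot\omega|^{d-2}$.

Under this law the outgoing direction $\hat n-2(\hat n\cdot\omega)\omega$ is uniform on $S^{d-1}$. Therefore $\partial\Sigma_{v,w}=2\varsigma-\delta_v-\delta_w$, where $\varsigma$ is the uniform probability measure on the sphere with diameter $[v,w]$. The segment $[v',w']$ is a diameter of the same sphere. Consequently
\[
\partial z=\partial\bigl(\Sigma_{v,w}+\Sigma_{v',w'}^\dagger\bigr).
\]
This flux has a bounded $\omega$-marginal. By conservation of energy its states lie in $X_{\sqrt2R}$. The claim follows. We use it for two kinds of collisions, with all vectors in $X_R$:
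\begin{equation}\label{two}
\delta_v+\delta_w\approx\delta_{v+w}+\delta_0\quad\text{if }v\perp w,\qquad
\delta_v+\delta_{-v}\approx\delta_w+\delta_{-w}\quad\text{if }|v|=|w| .
\end{equation}

\noindent
\emph{Step 2: The even part.} Put $Q(v):=\delta_v+\delta_{-v}-2\delta_0$ and $A(s):=Q(\sqrt s\,\be_1)$. By \eqref{two}, $Q(v)\approx A(|v|^2)$. For $s+s'\le R^2$ it also gives
\[
A(s)+A(s')\approx Q(\sqrt s\,\be_1)+Q(\sqrt{s'}\,\be_2)\approx Q(\sqrt s\,\be_1+\sqrt{s'}\,\be_2)\approx A(s+s').
\]
Moreover $A(r^2)\approx d^{-1}\sum_iQ(r\be_i)=2r^2\su$. Lemma~\ref{lem:additive} with $\varrho=r^2$ and $n=d^2$ yields $Q(v)\approx2|v|^2\su$ for $v\in X_R$.

\smallskip\noindent
\emph{Step 3: The odd part.} Put $O(v):=\delta_v-\delta_{-v}$. By \eqref{two}, $O(v+w)\approx O(v)+O(w)$ for $v\perp w$. Let $j\ne i$ and $s,s'\ge0$ with $s+s'\le R$. The vectors $s\be_i+\sqrt{ss'}\,\be_j$ and $s'\be_i-\sqrt{ss'}\,\be_j$ are orthogonal and lie in $X_R$. Hence
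\[
O((s+s')\be_i)\approx O(s\be_i)+O(\sqrt{ss'}\,\be_j)+O(s'\be_i)+O(-\sqrt{ss'}\,\be_j)=O(s\be_i)+O(s'\be_i).
\]
Apply Lemma~\ref{lem:additive} with $\varrho=r$ and $n=d$, and use that $O$ is odd. For $v\in X_R$ we obtain
\[
O(v)\approx\sum_iO(v_i\be_i)\approx\sum_i\frac{v_i}{r}\,O(r\be_i).
\]
Since $\delta_v=\delta_0+\frac12Q(v)+\frac12O(v)$, Steps 2 and 3 prove \eqref{key}.
\end{proof}

\section{Variational bounds for the particle systems}\label{sec:bounds}

Define the local rates
\[
\cI^+(\xi):=-\inf_{O\ni\xi}\limsup_{L\to\infty}\frac1L\log\bP(\xi^L\in O),\qquad
\cI^-(\xi):=-\inf_{O\ni\xi}\liminf_{L\to\infty}\frac1L\log\bP(\xi^L\in O),
\]
where $O$ ranges over open sets. Both functions are lower semicontinuous, and $\cI^+\le\cI^-$. Theorem~\ref{thm:LDP} follows from exponential tightness and the inequalities $\cI\le\cI^+$ and $\cI^-\le\cI$; see \cite[Theorem 4.1.11 and Lemma 1.2.18]{DZ}.

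Let $\kappa^L$ be the compensator of $J^L$. It is obtained from $\kappa[\pi^L]$ by replacing $\pi_t^L\otimes\pi_t^L$ with the average of $\delta_{(\eta_i,\eta_j)}$ over $i\neq j$. For bounded measurable $F$,
\begin{equation}\label{mart}
\bE\Bigl[\exp\Bigl(L\bigl[J^L(F)-\kappa^L(\mathrm e^F-1)\bigr]\Bigr)\Bigm|\eta(0)\Bigr]\le1 .
\end{equation}

\subsection{Compactness}

\begin{lemma}[Continuity]\label{lem:cont}
The set $\cA$ is closed. Suppose that $\pi^n\to\pi$ and $\sup_{n,t}\pi^n_t(h)<\infty$. Let $F_t(x,y)$ be measurable, continuous in $(x,y)$, and bounded in modulus by $\Lambda(t)(1+h(x))^a(1+h(y))^a$ with $\Lambda\in L^1(0,T)$. Then
\[
\int_0^T(\pi^n_t\otimes\pi^n_t)(F_t)\dd t\to\int_0^T(\pi_t\otimes\pi_t)(F_t)\dd t .
\]
If the $\pi^n$ are empirical measures of $L_n\to\infty$ particles, the same holds for the averages over $i\ne j$.
\end{lemma}

\begin{proof}
Equation \eqref{CE} is equivalent to
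\[
\psi(T)\pi_T(\varphi)-\psi(0)\pi_0(\varphi)-\int_0^T\psi'(t)\pi_t(\varphi)\dd t=\int\psi(t)\,(\partial z)(\varphi)\,J(\mathrm dt,\mathrm dz)
\]
for all $\psi\in C^1[0,T]$ and $\varphi\in C_b(X)$. Each term is continuous on $\cX$. On sets of bounded energy, $\pi(h)$ is lower semicontinuous and $\pi(p)$ is continuous. So \eqref{constraints} passes to the limit at $t=0$, at $t=T$ and at continuity times, and then at all times by right continuity.

For almost every $t$ we have $\pi^n_t\to\pi_t$. The function $(1+h)^a$ is uniformly integrable because $a<1$. Dominated convergence in $t$ gives the second claim. Finally, $h(\eta_i)\le CL$ for each $i$, so removing the diagonal changes the integrand by at most $C\Lambda(t)L^{a-1}$.
\end{proof}

\begin{proposition}[Exponential tightness]\label{prop:tight}
The sequence $\xi^L$ is exponentially tight.
\end{proposition}

\begin{proof}
By Assumption~\ref{as:init} we may restrict to $\{e^L\le\bar e\}$ with $\bar e$ large. On this event $\pi^L_t$ stays in a fixed compact set. By \eqref{growth}, the $\kappa^L$-measure of $[t,t']\times Z$ is at most $C(t'-t)$, and that of $\{h(x)+h(y)>R\}$ is at most $CR^{a-1}$.

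If a set $E$ satisfies $\kappa^L(E)\le s$ on this event, then \eqref{mart} with $F=\log(1+1/s)\one_E$ gives
\[
\bP\bigl(J^L(E)\ge\delta,\ e^L\le\bar e\bigr)\le\exp\bigl(-L[\delta\log(1+1/s)-1]\bigr).
\]
This controls the total mass and the tails of $J^L$. Since $\|\pi^L_{t'}-\pi^L_t\|\le4J^L((t,t']\times Z)$, it also controls the modulus of continuity of $\pi^L$. The standard criterion \cite[Chapter 4]{FK} applies.
\end{proof}

\subsection{The upper bound}

\begin{proposition}\label{prop:upper}
We have $\cI\le\cI^+$.
\end{proposition}

\begin{proof}
Almost surely $\xi^L$ lies in the closed set $\cA$. Hence $\cI^+=+\infty$ outside $\cA$.

Let $\xi=(\pi,J,e)\in\cA$, $F\in C_b([0,T]\times Z)$ and $\delta>0$. Put $I_F:=J(F)-\kappa[\pi](\mathrm e^F-1)$. By Lemma~\ref{lem:cont}, for all sufficiently small neighbourhoods $O$ of $\xi$ and all large $L$,
\[
J^L(F)-\kappa^L(\mathrm e^F-1)\ge I_F-\delta\qquad\text{on }\{\xi^L\in O\}.
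\]
Given a closed neighbourhood $V$ of $(\pi_0,e)$, shrink $O$ so that $\xi^L\in O$ implies $(\pi^L_0,e^L)\in V$. Then \eqref{mart} gives
\[
\bP(\xi^L\in O)\le\exp(-L(I_F-\delta))\;\bP\bigl((\pi_0^L,e^L)\in V\bigr).
\]
Shrinking $V$ and letting $\delta\to0$, we get $\cI^+(\xi)\ge H(\pi_0,e)+I_F$. The supremum of $I_F$ over $F$ is $\Ent(J\,|\,\kappa[\pi])$.
\end{proof}

\subsection{The lower bound for regular kernels}

A \emph{control} is a function $\Lambda\colon[0,T]\to[1,\infty)$ with $\int_0^T\Lambda\log\Lambda\dd t<\infty$.

\begin{definition}
A measurable kernel $\lambda\ge0$ is \emph{regular} if it is continuous in $(x,y)$ and, for some control $\Lambda$,
\[
\lambda_t\le\Lambda(t)B_t,\qquad\int\lambda_t(x,y,\theta)\dd\theta\le\Lambda(t).
\]
\end{definition}

\begin{proposition}\label{prop:regular}
Let $\lambda$ be regular and $H(\pi_0,e)<\infty$. There is a unique $\xi=(\pi,J,e)\in\cA$ that starts from $\pi_0$ and has $J=\kappa^\lambda[\pi]$. It satisfies $\cI^-(\xi)\le\cI(\xi)$.
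\end{proposition}

\begin{proof}
Two such paths satisfy $\|\pi_t-\tilde\pi_t\|\le8\int_0^t\Lambda(s)\|\pi_s-\tilde\pi_s\|\dd s$. So they coincide.

Take any deterministic initial configurations with $(\pi^L_0,e^L)\to(\pi_0,e)$. They exist because $H(\pi_0,e)<\infty$. Let $\bP_\eta$ and $\tilde\bP_\eta$ be the laws of the processes with kernels $B$ and $\lambda$ started there. Under $\tilde\bP_\eta$ the sequence $\xi^L$ is tight, by the estimates of Proposition~\ref{prop:tight} with the rates multiplied by $\Lambda(t)$. For bounded $F$, the difference between $J^L(F)$ and its compensator has variance $O(1/L)$. By Lemma~\ref{lem:cont}, every limit point lies in $\cA$ and satisfies $J=\kappa^\lambda[\pi]$. This proves existence, and shows that $\xi^L\to\xi$ in probability.

The relative entropy of the two laws is
\[
\frac1L\Ent(\tilde\bP_\eta\,|\,\bP_\eta)=\tilde\bE_\eta\int_0^T\frac1{L(L-1)}\sum_{i\ne j}\int\phi(\lambda_t\,|\,B_t)(\eta_i,\eta_j,\theta)\dd\theta\dd t .
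\]
The integrand is continuous in the states and at most $(1+\Lambda\log\Lambda)B_t$. By Lemma~\ref{lem:cont} and bounded convergence, the right-hand side tends to $\Ent(J\,|\,\kappa[\pi])$. Let $O$ be a neighbourhood of $\xi$. The entropy inequality
\[
\log\bP_\eta(\xi^L\in O)\ge-\frac{\Ent(\tilde\bP_\eta\,|\,\bP_\eta)+\log2}{\tilde\bP_\eta(\xi^L\in O)}
\]
gives $\liminf L^{-1}\log\bP_\eta(\xi^L\in O)\ge-\Ent(J\,|\,\kappa[\pi])$.

The sequence of initial configurations was arbitrary. So, up to any error $\delta>0$, this bound holds uniformly for $(\pi_0^L,e^L)$ in a small neighbourhood of $(\pi_0,e)$. It remains to multiply by the lower bound of Assumption~\ref{as:init}.
\end{proof}

In (K) the kernel $B$ may vanish, and a smoothed flux need not be dominated by it. The next statement covers this situation.

\begin{proposition}\label{prop:bounded}
In {\rm(K)}, let $\xi=(\pi,J,e)\in\cA$, and suppose that the $\pi_t$ have uniformly bounded densities. Let $J=\kappa^\lambda[\pi]$, where $\lambda$ is continuous in $(v,w)$ and $\lambda_t\le\Lambda(t)$ for a control $\Lambda$. Then $\cI^-(\xi)\le\cI(\xi)$.
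\end{proposition}

\begin{proof}
We may assume $\cI(\xi)<\infty$. In this proof constants may depend on $\xi$. The kernels $\lambda^n:=\lambda\min(1,nB)$ are regular. Let $\xi^n=(\pi^n,J^n,e)$ be the corresponding paths from Proposition~\ref{prop:regular}, started at $\pi_0$.

Choose $c>0$ with $c(\gamma+\alpha)<1$. For large $n$, the inequality $B<1/n$ implies $|v-w|\le n^{-c}$ or $|(v-w)\cdot\omega|\le n^{-c}|v-w|$. This set has $\pi_t\otimes\pi_t\otimes\mathrm d\omega$-measure at most $Cn^{-c}$. So $\|\kappa^{\lambda}[\pi]-\kappa^{\lambda^n}[\pi]\|\le Cn^{-c}$, and Gronwall's lemma gives
\begin{equation}\label{gronwall}
\sup_t\|\pi^n_t-\pi_t\|+\|J^n-J\|\le Cn^{-c}.
\end{equation}

Let $\kappa^1$ denote the expected flux for the constant kernel $1$. Since $0\le\phi(\lambda^n\,|\,B)\le B+\Lambda\log(n\Lambda)$,
\[
\Bigl|\int\phi(\lambda^n\,|\,B)\dd\bigl(\kappa^1[\pi^n]-\kappa^1[\pi]\bigr)\Bigr|
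\le\int B\dd\bigl|\kappa^1[\pi^n]-\kappa^1[\pi]\bigr|+Cn^{-c}\log n .
\]
The right-hand side tends to zero by \eqref{gronwall}, \eqref{growth} and the energy bound. By convexity, $\phi(\lambda^n\,|\,B)\le\phi(\lambda\,|\,B)+B$. Dominated convergence then gives $\int\phi(\lambda^n\,|\,B)\dd\kappa^1[\pi]\to\Ent(J\,|\,\kappa[\pi])$. Thus $\xi^n\to\xi$ and $\cI(\xi^n)\to\cI(\xi)$. We conclude by Proposition~\ref{prop:regular} and lower semicontinuity of $\cI^-$.
\end{proof}

\section{Convergence of the recovery sequences}\label{sec:recovery}

Fix $\xi=(\pi,J,e)$ with $\cI(\xi)<\infty$, and let $q:=\mathrm dJ/\mathrm d\kappa[\pi]$. Constants may now depend on $\xi$.

In (K) we carry out the construction in the frame where $\pi_0(p)=0$. This replaces $e$ by $e-|\pi_0(p)|^2$, which is positive because $\pi_0$ has a density. It preserves $S$ and the form of Assumption~\ref{as:kernel}.

In (E), if $e=0$, then $\pi_t=\delta_0$ and $J=0$. Theorem~\ref{thm:recovery} is then trivial, and Proposition~\ref{prop:regular} applies with $\lambda=0$. So we assume from now on that
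\[
e>0,\qquad\pi_t(p)=0\quad\text{for all }t .
\]

\subsection{The exceptional collisions}

Call $(t,z)$ \emph{exceptional} if one of the four states of $z$ lies outside $X_R$, or if $q(t,z)>R$. Let $J^{\rm ex}=J^{\rm ex}_t\dd t$ be the restriction of $J$ to this set. Put
\[
J^{\rm g}:=J-J^{\rm ex},\qquad\vartheta_R(t):=\|J^{\rm ex}_t\|.
\]

\begin{lemma}\label{lem:small}
As $R\to\infty$,
\[
\int_0^T\vartheta_R(t)\bigl(\log R+\log_+\vartheta_R(t)\bigr)\dd t\to0 .
\]
\end{lemma}

\begin{proof}
We use Young's inequality $qs\le\phi(q\,|\,1)+\mathrm e^s$. First take $s=(1-a)\log(1+h(x)+h(y))$. By \eqref{growth}, $\int\mathrm e^s\dd\kappa[\pi]\le C_BT(1+e)^2$. Hence $\log(1+h(x)+h(y))$ is $J$-integrable. So is $|\log q|$, because $\Ent(J\,|\,\kappa[\pi])<\infty$. On the exceptional set one of these two functions exceeds $\log R$. This set decreases to a $J$-null set, and therefore $\|J^{\rm ex}\|\log R\to0$.

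Next write $J=J_t\dd t$ and take $s=\log_+\|J_t\|$. The total rate of $\kappa[\pi]$ is bounded in time, so $\|J_t\|\log_+\|J_t\|$ is integrable. Since $\vartheta_R(t)\le\|J_t\|$ and $\vartheta_R(t)\downarrow0$ for almost every $t$, dominated convergence finishes the proof.
\end{proof}

\subsection{Construction of the paths}

Let $U$ be the uniform probability measure on $X_{2R+1}$, and let $\tau:=R^{-1/2}$. Define
\[
\nu:=(1-R^{-3})\delta_0+R^{-3}U+\bigl(e-R^{-3}U(h)\bigr)\su .
\]
This measure has mass $1$, momentum $0$ and energy $e$. For large $R$ we have $0\le R^{-3}U(h)\le e$, and thus $\nu\ge\frac12\delta_0+R^{-3}U$. With $\Gamma_z$ from Proposition~\ref{prop:exchange}, set
\begin{equation}\label{construction}
\begin{gathered}
\pi^R_t:=(1-\tau)\bigl(\sD\pi_t+\delta_0+e\,\su\bigr)+\tau\nu,\qquad
J^R:=(1-\tau)\bigl(J^{\rm g}+\Gamma\bigr),\\
\text{where}\qquad\Gamma=\Gamma_t\dd t,\qquad\Gamma_t:=\int\Gamma_z\,J_t^{\rm ex}(\mathrm dz).
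\end{gathered}
\end{equation}
Each $\Gamma_t$ is an elementary flux of size $C\vartheta_R(t)$.

\begin{lemma}\label{lem:path}
For large $R$, the triple $(\pi^R,J^R,e)$ lies in $\cA$. It satisfies $\pi^R_t(p)=0$, $\pi^R_t(h)=e$ and
\begin{equation}\label{lower}
\pi^R_t\ge(1-\tau)\one_{X_R}\pi_t+R^{-4}U .
\end{equation}
Moreover $\sup_t\|\pi^R_t-\pi_t\|+\|J^R-J\|\to0$ as $R\to\infty$.
\end{lemma}

\begin{proof}
Inequality \eqref{lower} follows from Lemma~\ref{lem:reservoir}(ii), since $\tau/2\ge Ce/R$ for large $R$. Mass, momentum and energy are as claimed because they vanish for $\sD\pi_t$.

Apply the bounded operator $\sD$ to \eqref{CE}. Lemma~\ref{lem:reservoir}(i) and Proposition~\ref{prop:exchange} give
\[
\pi^R_t-\pi^R_0=(1-\tau)\int_0^t\bigl(\sD\,\partial J_s^{\rm g}+\sD\,\partial J_s^{\rm ex}\bigr)\dd s
=(1-\tau)\int_0^t\bigl(\partial J^{\rm g}_s+\partial\Gamma_s\bigr)\dd s .
\]
This is \eqref{CE} for $(\pi^R,J^R)$. Both $\pi^R_t$ and $\pi_t$ are probability measures, so \eqref{lower} implies $\|\pi^R_t-\pi_t\|\le2(\tau+e/R)$. Finally, $\|J^R-J\|\le\tau\|J\|+C\|J^{\rm ex}\|\to0$.
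\end{proof}

In (K) the measures \eqref{construction} are singular, and we smooth them. For $0<\eps\le\frac12$, let $\sP$ be the Markov kernel
\[
v\ \longmapsto\ \sqrt{1-\eps}\;v+\sqrt{\eps e/d}\;\mathcal N ,
\]
where $\mathcal N$ is a standard Gaussian vector. On a collision $(v,w,\omega)$ it acts independently on $v$ and $w$, and it leaves $\omega$ unchanged. In (E), let $\sP$ be the identity.

For fixed $\omega$, the map $(v,w)\mapsto(v',w')$ is an orthogonal transformation of $\bR^{2d}$. It therefore preserves the law of the added noise. Together with independence of the two noises, this gives
\begin{equation}\label{commute}
\partial(\sP J)=\sP(\partial J),\qquad\kappa^1[\sP\pi]=\sP\kappa^1[\pi]
\end{equation}
for every flux and every path. Also $(\sP\pi)(h)=(1-\eps)\pi(h)+\eps e$ in (K). Hence
\[
\xi^{R,\eps}:=(\sP\pi^R,\sP J^R,e)\in\cA .
\]
This path has momentum $0$ and energy $e$ at all times, and its flux has finite moments of all orders. By Lemma~\ref{lem:path}, $\xi^{R,\eps}\to(\sP\pi,\sP J,e)$ as $R\to\infty$. The latter tends to $\xi$ as $\eps\to0$.

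\begin{lemma}\label{lem:density}
We have
\begin{equation}\label{dom}
\sP\Gamma\le C_\eps R^C\,\vartheta_R(t)\;\kappa^1[\sP\pi^R].
\end{equation}
Moreover $\cI^-(\xi^{R,\eps})\le\cI(\xi^{R,\eps})$.
\end{lemma}

\begin{proof}
In (E), \eqref{lower} gives $\pi^R_t(k)\ge C^{-1}R^{-5}$ for $k\in X_{2R}$. This proves \eqref{dom}. On the support of $\Gamma$ we have $B\ge C^{-1}R^{-n_0}$. Also $J^{\rm g}\le4R\,\kappa[\pi^R]$ by \eqref{lower}. So $J^R=\kappa^\lambda[\pi^R]$ for a kernel $\lambda$ supported on finitely many collisions, with $\lambda_t\le CR^C(1+\vartheta_R(t))B_t$. By Lemma~\ref{lem:small} this kernel is regular, and Proposition~\ref{prop:regular} applies.

In (K), write $\sP(x,v)$ for the transition density. Its logarithm is quadratic in $x$. By Jensen's inequality, the average of $\sP(\cdot,v)$ over the unit ball around $x$ is at least $C_\eps^{-1}\sP(x,v)$. Together with \eqref{lower} this gives
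\[
\sP(x,v)\le C_\eps R^d\,(\sP U)(v)\le C_\eps R^{d+4}\,(\sP\pi^R_t)(v)\qquad\text{for }x\in X_{2R},\ v\in\bR^d .
\]
The $\omega$-marginal of $\Gamma_t$ has density at most $C\vartheta_R(t)$, so \eqref{dom} follows.

On the support of $J^{\rm g}$ we have $qB\le CR^3$. Hence $J^{\rm g}\le CR^3\kappa^1[\pi^R]$, and by \eqref{commute} the same inequality holds after smoothing. Thus $\sP J^R=\kappa^\lambda[\sP\pi^R]$ with $\lambda_t\le C_\eps R^C(1+\vartheta_R(t))$. For almost every $(t,\omega)$, the kernel $\lambda$ is a quotient of Gaussian mixtures, and so it is continuous in $(v,w)$. We set it to zero for the other $(t,\omega)$. The densities of $\sP\pi^R_t$ are bounded by $C_\eps$, and Proposition~\ref{prop:bounded} applies.
\end{proof}

\subsection{Convergence of the dynamical cost}

The next lemma measures the effect of smoothing on $\log B$. Here $\sP$ acts on functions of the collision.

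\begin{lemma}\label{lem:logB}
On $\{B>0\}$ put $g_\eps:=\log B-\sP(\log B)$. Then $g_\eps\le C$, and $g_\eps\to0$ pointwise as $\eps\to0$. Moreover
\begin{equation}\label{logGamma}
\int\log_+(1/B)\dd(\sP\Gamma)\le C_\eps\,\|\Gamma\|\log R .
\end{equation}
\end{lemma}

\begin{proof}
In (E) we have $g_\eps=0$, and \eqref{logGamma} follows from (E1) or (E2).

In (K), smoothing replaces $\zeta=v-w$ by $\sqrt{1-\eps}\,\zeta+\sigma\mathcal N$, where $\sigma^2=2\eps e/d$. In any fixed dimension,
\[
\bE\log|s+\sigma\mathcal N|=\log(|s|\vee\sigma)+O(1)
\]
uniformly in $s$ and $\sigma$. The error tends to zero as $\sigma/|s|\to0$. Apply this to $\zeta$ and to $\zeta\cdot\omega$. We obtain
\[
\sP(\log B)=\gamma\log(|\zeta|\vee\sigma)+\alpha\log\frac{|\zeta\cdot\omega|\vee\sigma}{|\zeta|\vee\sigma}+O(1).
\]
Each of the two terms is at least its value at $\sigma=0$, because $|\zeta\cdot\omega|\le|\zeta|$. Hence $g_\eps\le C$. Pointwise convergence follows from the same formula for $\bE\log|s+\sigma\mathcal N|$ and the continuity of $b$.

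Finally, $\log_+(1/B)\le C\bigl(1+\log_+(1/|\zeta\cdot\omega|)+\log_+|\zeta|\bigr)$. For collisions with states in $X_{2R}$, the Gaussian average of this bound is at most $C_\eps\log R$.
\end{proof}

\begin{proposition}\label{prop:dyn}
We have
\[
\limsup_{\eps\to0}\,\limsup_{R\to\infty}\,\Ent\bigl(\sP J^R\,\big|\,\kappa[\sP\pi^R]\bigr)\le\Ent\bigl(J\,\big|\,\kappa[\pi]\bigr).
\]
\end{proposition}

\begin{proof}
Write $\mathsf A(J\,|\,\kappa):=\int\log(\mathrm dJ/\mathrm d\kappa)\dd J$, so that $\Ent(J\,|\,\kappa)=\mathsf A(J\,|\,\kappa)-\|J\|+\|\kappa\|$. Put $\tilde\kappa:=\kappa[\sP\pi^R]$. In the iterated limit, $\|\sP J^R\|\to\|J\|$ by Lemma~\ref{lem:path} and $\|\tilde\kappa\|\to\|\kappa[\pi]\|$ by Lemma~\ref{lem:cont}. It remains to bound $\mathsf A$. By the log-sum inequality,
\begin{equation}\label{split}
\mathsf A(\sP J^R\,|\,\tilde\kappa)\le(1-\tau)\,\mathsf A(\sP J^{\rm g}\,|\,\tilde\kappa)+\mathsf A\bigl((1-\tau)\sP\Gamma\,\big|\,\tau\tilde\kappa\bigr).
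\end{equation}

\noindent
\emph{Step 1: The auxiliary collisions.} By \eqref{dom}, the density of $(1-\tau)\sP\Gamma$ with respect to $\tau\tilde\kappa$ is at most $C_\eps R^C\vartheta_R(t)/B$. Use \eqref{logGamma} and $\|\Gamma_t\|\le C\vartheta_R(t)$. The last term in \eqref{split} is then at most
\[
C_\eps\int_0^T\vartheta_R(t)\bigl(\log R+\log_+\vartheta_R(t)\bigr)\dd t .
\]
For fixed $\eps$ this tends to zero as $R\to\infty$, by Lemma~\ref{lem:small}.

\smallskip\noindent
\emph{Step 2: The retained collisions.} On the support of $J^{\rm g}$ both $q$ and the states are bounded, so the integrals below are finite. By \eqref{commute} and the data processing inequality,
\begin{align*}
\mathsf A(\sP J^{\rm g}\,|\,\tilde\kappa)
&=\mathsf A\bigl(\sP J^{\rm g}\,\big|\,\sP\kappa^1[\pi^R]\bigr)-\int\sP(\log B)\dd J^{\rm g}\\
&\le\mathsf A\bigl(J^{\rm g}\,\big|\,\kappa^1[\pi^R]\bigr)-\int\sP(\log B)\dd J^{\rm g}.
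\end{align*}
By \eqref{lower}, $\mathrm dJ^{\rm g}/\mathrm d\kappa^1[\pi^R]\le(1-\tau)^{-2}qB$. Hence
\[
\mathsf A(\sP J^{\rm g}\,|\,\tilde\kappa)\le\int\log q\dd J^{\rm g}+\int(g_\eps)_+\dd J-2\|J\|\log(1-\tau).
\]
As $R\to\infty$, the first term tends to $\mathsf A(J\,|\,\kappa[\pi])$ and the last one tends to zero. The middle term does not depend on $R$. It tends to zero as $\eps\to0$ by Lemma~\ref{lem:logB}, since $B>0$ holds $J$-almost everywhere.
\end{proof}

\subsection{Convergence of the initial cost}

\begin{proposition}\label{prop:init}
We have $\limsup_{\eps\to0}\limsup_{R\to\infty}H(\sP\pi^R_0,e)\le H(\pi_0,e)$.
\end{proposition}

\begin{proof}
The measures $\sP\pi_0^R$ have the same momentum as $\pi_0$ and have energy $e$. By Assumption~\ref{as:init} it suffices to bound $S$.

For fixed $\eps$, their densities $f_R$ are bounded by a constant $C_\eps$. They converge pointwise to the density of $\sP\pi_0$, by Lemma~\ref{lem:path}. Fatou's lemma for the non-positive functions $f_R\log(f_R/C_\eps)$ gives $\limsup_RS(\sP\pi^R_0)\le S(\sP\pi_0)$. In (E) this finishes the proof. In (K), convolution does not increase $S$, so $S(\sP\pi_0)\le S(\pi_0)-\frac d2\log(1-\eps)$.
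\end{proof}

\subsection{Proof of main results}

\begin{proof}[Proof of Theorems~\ref{thm:LDP} and~\ref{thm:recovery}]
Let $\cI(\xi)<\infty$. By Propositions~\ref{prop:dyn} and~\ref{prop:init}, there are $\eps_n\to0$ and $R_n\to\infty$ such that $\xi^n:=\xi^{R_n,\eps_n}$ satisfies
\[
\xi^n\to\xi,\qquad\limsup_n\cI(\xi^n)\le\cI(\xi).
\]
Lemma~\ref{lem:density} and lower semicontinuity of $\cI^-$ give
\[
\cI^-(\xi)\le\liminf_n\cI^-(\xi^n)\le\liminf_n\cI(\xi^n)\le\cI(\xi).
\]
Together with Proposition~\ref{prop:upper}, this shows that $\cI^+=\cI^-=\cI$ on $\cX$. Exponential tightness, Proposition~\ref{prop:tight}, now yields Theorem~\ref{thm:LDP}, including goodness of $\cI$. Since $\cI^-(\xi)=\cI(\xi)$, the last display also gives $\cI(\xi^n)\to\cI(\xi)$. This completes the proof of Theorem~\ref{thm:recovery}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:Kac}]
By the contraction principle, the rate function of the pair is $\inf_e\cI(\pi,J,e)$. The function $H(\pi_0,e)$ of Remark~\ref{rem:examples}(c) increases in $e$. So the infimum is attained at $e=\sup_t\pi_t(h)$.
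\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:EDP}]
If $J$ has an atom in time, both sides of \eqref{reversal} are infinite. Otherwise $\pi$ is continuous. Let $\hat\xi=(\hat\pi,\hat J,e)\in\cA$ be the reversed path: $\hat\pi_t=\pi_{T-t}$, and $\hat J$ is the image of $J$ under $(t,z)\mapsto(T-t,z^\dagger)$.

The particle system is stationary and reversible, so the law of $\xi^L$ is invariant under this reversal. Skorokhod convergence to a continuous path is uniform convergence. Hence the local rates at $\xi$ and at $\hat\xi$ agree, and Theorem~\ref{thm:LDP} gives $\cI(\xi)=\cI(\hat\xi)$. This is \eqref{reversal}. To obtain \eqref{EDP}, average the two sides of \eqref{reversal} and use
\[
\tfrac12\phi(s\,|\,b)+\tfrac12\phi(s\,|\,b')=\phi\bigl(s\,\big|\,\sqrt{bb'}\bigr)+\tfrac12\bigl(\sqrt b-\sqrt{b'}\bigr)^2 .\qedhere
\]
\end{proof}

\end{document}
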